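\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem*{mainthma}{Main Theorem A}
\newtheorem*{mainthmb}{Main Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ini}{\operatorname{in}}

\title{The Periodicity of Equivariant Hilbert Schemes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

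\begin{document}

\begin{abstract}
Let $\mu_n$ act on $\Aff^d$ with fixed integer weights, and let $H_n=\Hilb^r[\Aff^d/\mu_n]$. For $d=2$, Bejleri and Zaimi proved that topological invariants of $H_n$ are eventually periodic or quasipolynomial in $n$. We extend both results to every dimension and give a geometric reason for the first. If the weights are positive, with least common multiple $L$, and $a,b$ are the two largest, then $H_n$ and $H_{n+L}$ are Zariski locally isomorphic over a common projective space for all $n>rab$. For coprime $a,b$ this bound is optimal. For weights of both signs, the class of $H_n$ in the Grothendieck ring is quasipolynomial beyond an explicit bound linear in $r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear action of $\CC^*$ on $\Aff^d$ restricts to each group $\mu_n$ of roots of unity, and so gives a sequence of equivariant Hilbert schemes $\Hilb^r[\Aff^d/\mu_n]$. Bejleri and Zaimi \cite{BZ} studied this sequence for the plane with coprime weights $a,b$. For $ab>0$ they proved that the Betti numbers have period $ab$ once $n>rab$. For $ab<0$ they proved that the Euler characteristic is eventually quasipolynomial. Their proofs count torus fixed points, and they asked whether the schemes themselves are related.

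We show that in the periodic case the schemes are glued from the same open sets. This holds in every dimension, where the schemes may be singular and reducible, and the bound $n>rab$ does not change. We also prove quasipolynomiality in every dimension, for classes in the Grothendieck ring.

\subsection{Statement of main results}

We work over $\CC$. Fix $r\ge1$, $d\ge2$ and integers $a_1,\dots,a_d$, not all zero. Grade $S=\CC[x_1,\dots,x_d]$ by $\deg x_i=a_i$, and let $L$ be the least common multiple of the nonzero $|a_i|$. The scheme
\[
H_n=\Hilb^r[\Aff^d/\mu_n]
\]
parametrizes $\ZZ/n$-graded quotients $A=S/I$ all of whose pieces $A_k$ have rank $r$. It is quasiprojective \cite{HS}. We write $b_i$ for compactly supported Betti numbers and $K_0(\mathcal V_\CC)$ for the Grothendieck ring of varieties.

Suppose first that no two weights have opposite signs. We may then assume
\begin{equation}\label{eq:pos}
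a_1\ge a_2\ge\dots\ge a_d\ge0,\qquad\text{and we put}\qquad a=a_1,\quad b=\max(a_2,1).
\end{equation}
For $a_i>0$ put $u_i=x_i^{L/a_i}$, and let $V$ be the span of the $u_i$. Let $\PP$ be the projective space of forms of degree $r$ on $V$. It is covered by the open sets $D_f=\{p:p(f)\neq0\}$, for $f\in V$. On the open locus of subschemes that avoid the fixed subspace of $\CC^*$ there is a natural map
\[
\pi_n(A)=[\,f\mapsto\det(f:A_0\to A_L)\,]\in\PP .
\]
It sends the union of the free orbits of points $p_1,\dots,p_r$ to the form $\prod_j f(p_j)$. When $d=2$ and both weights are positive, the target is $\Sym^r\PP^1$ and $\pi_n$ records the weighted slopes of the orbits.

\begin{mainthma}
Assume \eqref{eq:pos} and let $n>rab$. Then $\pi_n$ extends to a morphism $H_n\to\PP$, and for every $f\in V$ there is an isomorphism of schemes over $D_f$
\[
\pi_n^{-1}(D_f)\cong\pi_{n+L}^{-1}(D_f).
\]
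\end{mainthma}

The following consequences contain \cite[Main Theorem A]{BZ}, since $H_n$ is smooth for $d=2$. The intersection cohomology of a scheme means the direct sum of that of its irreducible components.

\begin{thm}\label{thm:top}
Assume \eqref{eq:pos}.
\begin{enumerate}
\item For $n>rab$, the schemes $H_n$ and $H_{n+L}$ have the same class in $K_0(\mathcal V_\CC)$ and the same intersection Betti numbers. There is a bijection between their points that preserves local rings. In particular they have the same singularities and equally many irreducible components of each dimension.
\item For $n\gg0$ we have $b_i(H_n)=b_i(H_{n+L})$ for all $i$.
\end{enumerate}
\end{thm}

The next result shows that the bound in Main Theorem A is optimal, in every dimension, when the two largest weights are positive and coprime. It also gives the optimal rate of growth in $r$ when they are not coprime.

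\begin{prop}\label{prop:bounds}
Assume \eqref{eq:pos} with $a_2>0$. Let $\ell$ be the maximum of $\lcm(a_i,a_j)$ over $i\ne j$ with $a_i,a_j>0$.
\begin{enumerate}
\item If $\gcd(a_1,\dots,a_d)=1$ and $n=r\ell$, then $\pi_n$ has no continuous extension to $H_n$.
\item Main Theorem A and Theorem \ref{thm:top}(1) also hold for $n>r\ell+(2d+3)L$.
\end{enumerate}
\end{prop}

Our second main result treats the remaining weights. A function of $n$ with values in an abelian group is \emph{quasipolynomial} of period $L$ and degree at most $e$ if on each progression $n=n_0+mL$ it has the form $\sum_{j\le e}c_j\binom mj$.

\begin{mainthmb}
Suppose that weights of both signs occur. Put $a=\max|a_i|$ and $\sigma=\sum|a_i|$, and let $L_+$ and $L_-$ be the least common multiples of the positive and of the negative weights. For $n>9ra\sigma$, the class $[H_n]\in K_0(\mathcal V_\CC)$ is quasipolynomial in $n$, of period $L$ and degree at most $r\gcd(L_+,L_-)$. If $\gcd(L_+,L_-)=1$, the degree is exactly $r$.
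\end{mainthmb}

\begin{rem}
For $d=2$, quasipolynomiality of the class and the value $r$ of the degree were announced without proof in \cite[Remark 1.1]{BZ}, for $n>r|a_1a_2|$. We do not recover that range. Appendix \ref{app} shows that its analogue in higher dimension is false.
\end{rem}

\subsection{Background and motivation}

Periodicity was first noticed in an example by Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}. Later work on surfaces, such as \cite{CR,BG,Gao}, keeps the group fixed. In higher dimension the schemes can be singular or reducible even for $r=1$ \cite{CMT,Ked}. The closest results we know there describe particular families with $r=1$: the weights $(1,k,-k)$ in \cite{Ked} and the weights $\pm1$ in \cite{Tsv}.

Two ideas come from \cite{BZ}. One is to separate the boxes of a given color into an arm and a leg and insert one period into each. The other is to obtain quasipolynomials by counting the places where a period can be inserted. We perform these insertions on modules instead of partitions. This needs a weighted form of Gotzmann's persistence theorem \cite{Got}; see \cite{Abl} for other extensions of that theorem. We reduce it to generators and syzygies of monomial ideals, in the manner of Haiman and Sturmfels \cite{HS}, and we bound those with Stanley filtrations, following Maclagan and Smith \cite{MS}.

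\subsubsection{Line bundles on projective space}
Take $r=1$ and all weights equal to $1$. For $n\ge2$ the scheme $H_n$ is the total space of $\mathcal O(-n)$ on $\PP^{d-1}$, and $\pi_n$ is the projection. These spaces are locally isomorphic over $\PP^{d-1}$, but no two are isomorphic. So the word ``locally'' cannot be removed. In general, too, the passage from $n$ to $n+L$ twists the gluing by the cocycle $f/g$.

\subsubsection{Open questions}
For singular $H_n$, our proof of Theorem \ref{thm:top}(2) gives no explicit bound, and we do not know whether $n>rab$ suffices there. We also do not know the optimal bound in Main Theorem B, or whether that theorem holds for Betti numbers when $d\ge3$.

\subsection{Balanced staircases}

A \emph{staircase} is a set $M$ of monomials closed under taking divisors. We write $\CC[M]$ for the monomial quotient of the polynomial ring with basis $M$. For any set $K$ of monomials, $h_K(k)$ is the number of its elements of degree $k$. We call $M$ \emph{thin} if $h_M(k)\le r$ for all $k$. We call it \emph{balanced} if $\sum_m h_M(k+mn)=r$ for all $k$, that is, if $\CC[M]\in H_n$.

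We will prolong a balanced staircase to an infinite one with constant Hilbert function. The algebraic form of this operation is as follows. Assume \eqref{eq:pos}, and let $P=S[t]$ with $\deg t=-n$. For $k<n$, setting $t=1$ identifies $P_k$ with the part of $S$ of degree $k$ modulo $n$. Given an $R$-point $A=S_R/I$ of $H_n$, let $J\subset P_R$ be generated by the homogeneous elements of degree less than $n$ that correspond to elements of $I$. Put
\[
B(A)=P_R/J .
\]
Then $B(A)_k=A_{k\bmod n}$ for $k<n$, and $B(A)$ commutes with base change. Main Theorem A will follow from the next result.

\begin{thm}\label{thm:pers}
Assume \eqref{eq:pos} and let $n>rab$. Then $B(A)_k$ is locally free of rank $r$ for every $k\in\ZZ$. If $R=\CC$, there is an $f\in V$ such that $f:B(A)_k\to B(A)_{k+L}$ is bijective for all $k>rab$.
\end{thm}

\section{The geometry of $H_n$}

This section collects the general tools and proves Proposition \ref{prop:bounds}(1). Until the last subsection the weights are arbitrary, and $a=\max|a_i|$. All intervals are intervals of integers.

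\subsection{Torus actions}\label{sec:torus}
The fixed points of $(\CC^*)^d$ on $H_n$ are the balanced staircases, so their number is $\chi_c(H_n)$. Every orbit closure contains a fixed point, given by an initial ideal. Hence an invariant open subset that contains all fixed points is the whole of $H_n$.

\subsection{Periodic modules}
A $\ZZ/n$-graded module $A$ unrolls to the $\ZZ$-graded module $\widetilde A=\bigoplus_{k\in\ZZ}A_{k\bmod n}$. This identifies $\ZZ/n$-graded quotients of $S$ with graded quotients of $S[t^{\pm1}]$, where $\deg t=-n$.

For a graded module $N$ and an interval $W$, the \emph{restriction} $N|_W$ consists of the pieces $N_k$, $k\in W$, and the multiplications by variables between them. Let $S^+$ be the polynomial ring on the variables of positive weight, and define $V$ as above. A graded module over $S$ or $S^+$ with finite dimensional pieces is \emph{positive} if some $f\in V$ acts bijectively on it. \emph{Negative} modules are defined in the same way, using the span $V^-$ of the $x_i^{L/|a_i|}$ with $a_i<0$.

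\begin{lemma}\label{lem:window}
Let $E$ be positive, and let $W=[p,q)$ with $q-p\ge2a$.
\begin{enumerate}
\item The Koszul complex of $E$ on the positive variables is exact. The Hilbert function of $E$ is a sum of functions with periods $a_i>0$.
\item An $S^+$-linear map $E|_W\to N|_W$ extends to $E_{\ge p}\to N_{\ge p}$. If $N$ is positive, it extends uniquely to $E\to N$, and this extension is $S$-linear if the given map is.
\item Suppose $q-p\ge3a$, that $E$ is an $S^+$-module, and that $E|_W$ is the restriction of an $S$-module $N$. Then the action of $S$ on $N|_W$ extends to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $f$ acts on Koszul homology both bijectively and by zero. Decompose $E$ into joint generalized eigenspaces of the operators $u_i/f$. On each of them some $x_i$ is bijective.

(2) By (1), $E_q$ is the cokernel of $\bigoplus_{i<j}E_{q-a_i-a_j}\to\bigoplus_iE_{q-a_i}$, so the map extends upward one degree at a time. If $N$ is positive, $N_{p-1}$ is the kernel of $\bigoplus_iN_{p-1+a_i}\to\bigoplus_{i<j}N_{p-1+a_i+a_j}$, so the map also extends downward. The same descriptions show that a map of positive modules vanishing in $a$ consecutive degrees is zero. Apply this to the commutator of the extension with a variable of weight at most $0$.

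(3) Such a variable acts on at least $2a$ consecutive degrees, so it extends by (2). Two of these extensions commute in at least $a$ consecutive degrees, hence everywhere.
\end{proof}

\subsection{Indeterminacy of $\pi_n$}

\begin{proof}[Proof of Proposition \ref{prop:bounds}(1)]
Let $\ell=\lcm(a_i,a_j)$ and $g=\gcd(a_i,a_j)$. The other weights generate $\ZZ/g$. Fix a term order on the other variables and take the least monomial of each degree modulo $g$. These monomials form a staircase; let $I_0$ be its ideal in those variables. Consider the flat family
\[
I_{s,s'}=(x_i^{n/a_i}-s,\ x_j^{n/a_j}-s')+I_0,\qquad (s,s')\in\Aff^2 .
\]
The degree map $\ZZ/(n/a_i)\times\ZZ/(n/a_j)\to g\ZZ/n\ZZ$ is onto, with fibers of size $n/\ell=r$. So the family lies in $H_n$. Write $f=\sum c_ku_k$. For $s\ne0$, the map $\pi_n$ sends $I_{s,0}$ to $[c_i^r]$ and $I_{0,s}$ to $[c_j^r]$. Both families tend to $I_{0,0}$.
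\end{proof}

\section{The structure of thin staircases}\label{sec:comb}

Here we prove Theorem \ref{thm:pers} for monomial ideals, together with a bound on their syzygies. We use only that $a_1=a\ge b\ge1$ and $0\le a_i\le b$ for $i\ge2$. A single variable is allowed.

\subsection{Splitting}
Make any set of monomials into a graph by joining $m$ to each $mx_i$.

\begin{defn}
A variable $x_i$ with $a_i>0$ is an \emph{axis} of a set $K$ at level $c$ if it divides every $m\in K$ with $\deg m\ge c+a_i$. A staircase $M$ \emph{splits at $c$} if every connected component of $M_{\ge c}$ has an axis at level $c$.
\end{defn}

If $M$ splits at $c$, it splits at all higher levels. A nonempty $M$ does not split at $-a$, because $1\in M$.

Fix $c\ge-a$. For $1\le j\le b$ put
\[
K(j)=\{m\in K: c+j\le\deg m<c+j+a\},\qquad \mu_c(K)=\sum_{j=1}^b\#K(j).
\]
A thin staircase has $\mu_c(M)\le rab$. Removing variables one at a time shows:
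\begin{equation}\label{eq:div}
\text{a monomial of degree $\ge c+j$ has a divisor of degree in $[c+j,c+j+a)$.}
\end{equation}
The following inequality is the reason our bound does not depend on $d$.

\begin{lemma}\label{lem:mass}
Let $c\ge-a$. Let $K$ be a connected set of monomials of degree at least $c$ that contains all divisors of degree at least $c$ of its elements. If $K$ has no axis at level $c$, then $\mu_c(K)\ge c+a+b$.
\end{lemma}

\begin{proof}
We may assume that $\mu_c(K)$ is finite. Fix $j$. Call $x_i$ \emph{heavy} if $a_i\ge j$, and let $\nu_j(m)$ count the heavy factors of $m$ with multiplicity. For $m,m'\in K(j)$ draw an arrow $m\to m'$ if $\nu_j(m/\gcd(m,m'))\le1$. We claim that there is a directed path from any $m\in K(j)$ to any $m'\in K(j)$.

Suppose first that $m$ and $m'$ divide a common element of $K$. Walk from $v=m$ to $m'$ as follows. If $\deg v\ge c+j$ and $v\nmid m'$, divide $v$ by a variable of $v/\gcd(v,m')$. Otherwise multiply it by a variable of $m'/\gcd(v,m')$. Every $v$ divides $\lcm(m,m')$ and has degree less than $c+j+a$. Those of degree at least $c+j$ lie in $K(j)$, and at most one division occurs between two consecutive ones. They form a directed path.

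In general, join $m$ to $m'$ by a path in $K$. Let $v,v'$ be consecutive among its vertices of degree at least $c+j$. If they are adjacent, they have a common divisor in $K(j)$ by \eqref{eq:div}. If not, the path between them lies below degree $c+j$, so $v,v'\in K(j)$. Only its first step can remove a heavy variable, since all degrees are at least $c$. Hence $v\to v'$. Together with the first case, this proves the claim.

Starting from any $m$, list $K(j)$ so that each later element receives an arrow from an earlier one. The greatest common divisor of the list loses at most one heavy factor at each step. At the end it has none. Indeed, a heavy $x_i$ fails to divide some element of $K$ of degree at least $c+a_i\ge c+j$, and we apply \eqref{eq:div}. Therefore
\begin{equation}\label{eq:count}
\#K(j)\ge1+\nu_j(m)\qquad\text{for all }m\in K(j).
\end{equation}

Since $x_1$ is not an axis, some $m\in K$ of degree at least $c+a$ is prime to $x_1$. Choose it minimal under divisibility, and write $\deg m=c+a+e$. All variables of $m$ have weight at most $b$, so $\sum_{j=1}^b\nu_j(m)=\deg m$. For $e<j\le b$ we have $m\in K(j)$. If $e>0$, then $m\neq1$, and by minimality any variable $x_l$ of $m$ has $e<a_l\le b$. So $m/x_l\in K(j)$ for $j\le e$. Summing \eqref{eq:count} gives $\mu_c(K)\ge b+\deg m-e=c+a+b$.
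\end{proof}

\begin{cor}\label{cor:split}
A thin staircase splits at every $c>rab-a-b$. If $N$ is a cyclic graded module, generated in degree at most $0$, with $\dim N_k\le r$ for all $k$, then $\dim N_{k+L}\le\dim N_k$ for $k>rab$.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{lem:mass}. For the second, pass to an initial ideal. On a component with axis $x_i$, division by $u_i$ injects degree $k+L$ into degree $k$.
\end{proof}

\subsection{Strands}
Suppose that $M$ splits at $c$, and choose an axis for each component. Let $K^i$ be the union of the components with chosen axis $x_i$. A \emph{strand} is a maximal sequence $m,mx_i,mx_i^2,\dots$ in $K^i$. It starts in a degree in $[c,c+a_i)$. It \emph{breaks in} an interval $W$ if it has a last element $m$, and both $\deg m$ and $\deg m+a_i$ lie in $W$. A \emph{ray} in direction $x_i$ is a set $vx_i^{\NN}=\{vx_i^s:s\ge0\}$ with $x_i\nmid v$ and $a_i>0$. Put $f_0=\sum u_i$.

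\begin{lemma}\label{lem:prolong}
Let $M$ be thin and split at $c$. Suppose that no strand breaks in $W=[p,q)$, where $p\ge c$ and $q-p\ge a+b$. Let $Z^i$ be the union of the rays in direction $x_i$ that meet $K^i$ in a degree in $W$. Then each $Z^i$ is a staircase, $\widehat M=M\cup\bigcup Z^i$ agrees with $M$ below degree $q$, and
\[
\CC[\widehat M]_{\ge p}=\bigoplus_i\CC[Z^i]_{\ge p}.
\]
From every degree $k\ge p$, multiplication by $x_i$ is bijective on the $i$th summand, and multiplication by $f_0$ is bijective on the sum.
\end{lemma}

\begin{proof}
We may assume that $M$ is nonempty, so $p>-a$ and $q>0$. Let $vx_i^\NN$ be one of the rays of $Z^i$. Since $x_i$ is an axis and no strand breaks, every Laurent monomial $vx_i^s$ with degree in $W$ lies in $K^i$. In particular $s\ge0$ whenever $\deg vx_i^s\ge p$, and the part of the ray below degree $q$ lies in $M$.

If $x_l\mid v$, choose $s$ with $\deg vx_i^s\in[p+a_l,p+a_l+a_i)\subset W$. Then $vx_i^s/x_l\in K^i$ has degree in $W$. So $Z^i$ is a staircase. The $Z^i$ are disjoint in degrees at least $p$, since a common monomial would have a divisor with degree in $W$. They cover $M_{\ge p}$, since every strand that reaches degree $p$ meets $W$. This gives the decomposition and the statement on $x_i$. The other variables are nilpotent on $\CC[Z^i]$, which gives the statement on $f_0$.
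\end{proof}

To exclude breaks we use a monotone variant of the theorem of Fine and Wilf \cite{FW}.

\begin{lemma}\label{lem:FW}
Let $\Pi$ be a finite set of positive integers, and $W$ an interval with at least $2+\sum_{p\in\Pi}(p-1)$ elements. For $p\in\Pi$ let $g_p:W\to\ZZ$ satisfy $g_p(k+p)\le g_p(k)$ whenever both sides are defined. If $\sum g_p=r$ on $W$, then all these inequalities are equalities, and the periodic extensions of the $g_p$ sum to $r$ on $\ZZ$.
\end{lemma}

\begin{proof}
Let $T$ be the shift operator, $[p]=1+T+\dots+T^{p-1}$ and $Q=(1-T)\prod[p]$. Then $\deg Q<\#W$, and wherever it is defined
\[
0=Q\sum_pg_p=\sum_p\Big(\prod_{p'\ne p}[p']\Big)(1-T^p)g_p .
\]
The values of the right side are positive combinations of the nonnegative numbers $g_p(k)-g_p(k+p)$, and each of these numbers occurs. So all of them vanish. The sum of the periodic extensions, minus $r$, is killed by $Q$ and vanishes on $W$. It is therefore zero.
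\end{proof}

\subsection{Prolonging a balanced staircase}

\begin{prop}\label{prop:mono}
Let $n>rab$, let $M$ be balanced, and put $A=\CC[M]$. There is a monomial ideal $J\subset P$ such that $B=P/J$ has the following properties.
\begin{enumerate}
\item $B_k=A_{k\bmod n}$ for $k<n$, and $\dim B_k=r$ for all $k$.
\item $f_0:B_k\to B_{k+L}$ is bijective for $k>rab-a-b$.
\item $J$ is generated in degrees at most $rab$. In particular $B=B(A)$.
\item Either the syzygies of $J$ are generated in degrees at most $rab$, or there is an ideal $\bar J\supset J$, generated by a regular sequence of monomials of degree at most $rab$, with $\bar J_k=J_k$ for $k>rab-a-b$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: choosing axes.} Let $c$ be the highest level at which $M$ does not split. Then $-a\le c\le rab-a-b$. Let $K$ be a component of $M_{\ge c}$ without an axis, and let $K_1,K_2,\dots$ be the components of $M_{>c}$. Let $\bar K_j$ consist of $K_j$ and all monomials reached from it by paths in $M$ that continue in degree $c$.

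The connected graph $K$ is a union of some of the $\bar K_j$. Number those first, so that their initial unions are connected. Let $\kappa$ be least such that $\bar K_1\cup\dots\cup\bar K_\kappa$ has no axis at level $c$. We choose axes at level $c+1$ for all $K_j$, using the same one for all $j<\kappa$.

Let $c+e_j$ be the top degree of $K_j$. By \eqref{eq:div}, $\mu_c(K_j)\ge\min(e_j,b)$. Lemma \ref{lem:mass} now gives
\begin{equation}\label{eq:budget}
rab\ge\mu_c(M)\ge c+a+b+\sum_{j>\kappa}\min(e_j,b).
\end{equation}

\emph{Step 2: no strand breaks.} Call $K_j$ \emph{short} if $j>\kappa$ and $e_j<b$, and in that case put $p_j=e_j$. Otherwise let $p_j$ be the weight of the axis of $K_j$. In both cases $h_{K_j}(k+p_j)\le h_{K_j}(k)$ for $k>c$. Let $\Pi$ be the set of the $p_j$. The indices $j\le\kappa$ contribute at most two elements, and only the element $a$ can exceed $b$. So by \eqref{eq:budget}
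\[
2+\sum_{p\in\Pi}(p-1)\le2+(a-b)+2(b-1)+\sum_{j>\kappa}\min(e_j,b)\le n-1-c .
\]
Lemma \ref{lem:FW} therefore applies to $W=[c+1,n)$ and
\[
g_p(k)=\sum_{j:\,p_j=p}\ \sum_{m\ge0}h_{K_j}(k+mn).
\]
We get $h_{K_j}(k+mn+p_j)=h_{K_j}(k+mn)$ whenever $k,k+p_j\in W$. As $\#W\ge a+b$, the choice $k=c+e_j$, $m=0$ shows that no component is short. Hence no strand breaks in any of the intervals $W+mn$, $m\ge0$.

\emph{Step 3: the ideal $J$.} Apply Lemma \ref{lem:prolong} to $W+mn$ to obtain $Z^i_m$ and $\widehat M_m$. They decrease with $m$, since a strand meeting one of these intervals meets all earlier ones. So
\[
\bigcup_mt^m\widehat M_m\quad\supset\quad Z:=\bigcup_{m,i}t^mZ^i_m
\]
are staircases in $P$. Let $J\subset\bar J$ be their ideals. They agree in degrees greater than $c$. Lemma \ref{lem:prolong} gives (2) and the first half of (1). For $k>c$, the dimension of $B_k$ is the sum of the periodic extensions of the $g_p$, which is $r$.

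\emph{Step 4: generators and syzygies.} Write $\Tor_p(N)=\Tor^P_p(N,\CC)$. The module $\bar J/J$ lives in degrees at most $rab-a-b$. By the Koszul complex, its $\Tor_1$ and $\Tor_2$ live in degrees at most $rab$. It remains to study $P/\bar J=\CC[Z]$.

The staircase $Z$ is the union of its finitely many rays. Order them so that $v'x_i^\NN$ precedes $vx_i^\NN$ when $v'$ properly divides $v$. Begin with the rays $x_i^\NN$, followed by one ray $zx_i^\NN$ for each other variable $z\in Z$. Let $Z_{(j)}$ be the union of the first $j$ rays, which is a staircase. Let $w_j$ be the weight of the direction $x_i$ of the $j$th ray. Then $\sum1/w_j=r$, since $h_Z(k)=r$ for large $k$.

The kernel of $\CC[Z_{(j)}]\to\CC[Z_{(j-1)}]$ is $v_j\CC[x_i]$, where $v_j$ is a minimal generator of the ideal of $Z_{(j-1)}$. Its $\Tor_p$ lives in degrees at most $\deg v_j-w_j+a+pb$. Put
\[
\gamma_0=0,\qquad\gamma_j=a+b+\max_{l\le j}\,(\deg v_l-w_l).
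\]
Then $\Tor_1$ and $\Tor_2$ of $\CC[Z_{(j)}]$ live in degrees at most $\gamma_j$ and $\gamma_j+b$ respectively. In particular $\deg v_j\le\gamma_{j-1}$, which also holds for $v_1=1$. Since $(a-w_j)(b-w_j)\ge0$, we obtain
\begin{equation}\label{eq:gamma}
\gamma_j\le\gamma_{j-1}+a+b-w_j\le\gamma_{j-1}+ab/w_j .
\end{equation}
So all $\gamma_j\le rab$. This proves (3), and shows that $\bar J$ is generated in degrees at most $rab$.

Suppose that $Z$ contains at least three variables of $P$. Then $v_2$ and $v_3$ are variables. Both are minimal generators of the ideal of $Z_{(1)}$, so both have degree at most $\gamma_1$. Thus $\gamma_3\le\gamma_1+\max(ab/w_2,ab/w_3)$, which improves on \eqref{eq:gamma} by at least $b$. So $\gamma_j+b\le rab$ for all $j$, and the first alternative of (4) holds.

Otherwise $Z=\{z^iz'^j:i<\alpha\text{ or }j<\beta\}$ for two variables $z,z'$. Then $\bar J$ is generated by $z^\alpha z'^\beta$ and the remaining variables, and the second alternative holds.
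\end{proof}

\section{Proofs of the theorems}

We first pass from monomial ideals to families. We then construct the local isomorphisms, deduce their consequences, and turn to weights of both signs.

\subsection{Proof of Theorem \ref{thm:pers}}\label{sec:pers}

Let $\mathcal B$ be the algebra $B(A)$ of the universal family. Each $\mathcal B_k$ is coherent, because $\mathcal B_k=\sum_{a_i>0}x_i\mathcal B_{k-a_i}$ for $k>0$. The locus where it is locally free of rank $r$ is open and torus invariant. By Section \ref{sec:torus}, Proposition \ref{prop:mono} and the local criterion for flatness, it suffices to show the following. If $R$ is an Artinian local $\CC$-algebra and $A_R$ deforms a monomial point, then $B_R=B(A_R)=P_R/J_R$ is flat. Let $B=P/J$ be its closed fiber.

We use induction on the length of $R$. Let $\epsilon\ne0$ in the maximal ideal be killed by that ideal, so that $B_R/\epsilon B_R$ is flat over $R/\epsilon$. We must show that $\epsilon:B\to B_R$ is injective. This holds in degrees less than $n$.

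Let $F\to J$ be the free cover on the minimal monomial generators $g_\alpha$, with kernel $\Syz$. The $g_\alpha$ have degree less than $n$, where $B_R$ is flat. So they lift to homogeneous $G_\alpha\in J_R$, and these generate $J_R$ by Nakayama's lemma. By flatness over $R/\epsilon$, each $\rho\in\Syz$ has a lift $(\rho_\alpha)$ with
\[
\sum\rho_\alpha G_\alpha=\epsilon\,o(\rho),
\]
and the class $o(\rho)\in B$ does not depend on the lift. This is the usual obstruction map $o:\Syz\to B$. It is $P$-linear of degree $0$, it kills the Koszul relations, and its image is the kernel of $\epsilon$. So $o$ vanishes in degrees less than $n$. In the first case of Proposition \ref{prop:mono}(4) it follows that $o=0$.

In the second case put $E=B[f_0^{-1}]$. Since $B_k=E_k$ for $k\ge n$, it suffices to show that the composite $\bar o:\Syz\to E$ is zero. After inverting $f_0$, the ideal $J=\bar J$ is generated by a regular sequence. The functor $T^2$ vanishes for complete intersections \cite[Theorem 4.13]{Har}, which says that a map $\Syz\to E$ killing the Koszul relations extends to $F$. Let $\phi:F\to E$ be an extension of $\bar o$ of degree $0$. It induces a map $\phi:J_{<n}\to E_{<n}$ that commutes with the variables.

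We extend this map to $\bar J_k$ by descending induction on $k$. There is nothing to do for $k\ge n-a-b$. For smaller $k$ and $v\in\bar J_k$, the elements $\phi(x_iv)$ with $a_i>0$ satisfy $x_j\phi(x_iv)=x_i\phi(x_jv)$. The Koszul complex of $E$ is exact, so there is a unique $\phi(v)$ with $x_i\phi(v)=\phi(x_iv)$ for all these $i$. By uniqueness and descending induction, the extension agrees with the old map on $J$ and commutes with the remaining variables.

Now $\bar JE=0$, and $\bar J/\bar J^2$ is free over $P/\bar J$ on generators of degree less than $n$. So there is a $P$-linear map $\psi:\bar J\to E$ that agrees with $\phi$ on these generators. The two maps agree on all of $\bar J_{<n}$: any monomial there is reached from a generator without leaving degrees less than $n$, by applying the variables of weight at most $0$ first. In particular they agree on the $g_\alpha$. Hence $\phi:F\to E$ factors through $J$, and $\bar o=0$.

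Finally fix $k>rab$. The locus where the form $f\mapsto\det(f:\mathcal B_k\to\mathcal B_{k+L})$ is nonzero is open and invariant. It contains the fixed points, so it is all of $H_n$. At a given closed point, a very general $f$ works for every $k$. \qed

\subsection{Proof of Main Theorem A}\label{sec:A}

Fix a multiple $k_1>rab$ of $L$. For all $n>rab$, define $\pi_n:H_n\to\PP$ by the nowhere vanishing form $\det(f:\mathcal B_{k_1}\to\mathcal B_{k_1+L})$.

At a closed point $A$, put $B=B(A)$ and choose $g\in V$ as in Theorem \ref{thm:pers}. Then $B_k=B[g^{-1}]_k$ for $k>rab$, and $\pi_n(A)(f)$ is proportional to the norm of $f/g$ in the algebra $B[g^{-1}]_0$. So $A\in\pi_n^{-1}(D_f)$ if and only if $f:B_k\to B_{k+L}$ is bijective for all $k>rab$.

If the subscheme avoids the fixed subspace, then $\widetilde A$ is positive. The natural map $B\to\widetilde A$ is then onto, hence bijective. So $\pi_n$ extends the map of the introduction.

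Fix $f$ and a finitely generated $\CC$-algebra $R$. Consider triples $(N,v,t)$ such that:
\begin{itemize}
\item $N=\bigoplus_{k\ge0}N_k$ is a graded $S_R$-module with pieces locally free of rank $r$, and $f:N_k\to N_{k+L}$ is bijective for $k>rab$;
\item $v\in N_0$, and $t:N_{\ge n}\to N$ is $S_R$-linear of degree $-n$.
\end{itemize}
Call the triple \emph{cyclic} if the map $(P_R)_{\ge0}\to N$, $t^ms\mapsto t^m(sv)$, is onto.

We claim that $A\mapsto(B(A)_{\ge0},1,t)$ identifies the $R$-points of $\pi_n^{-1}(D_f)$ with the isomorphism classes of cyclic triples. Given a cyclic triple, put $A=N/(1-t)N_{\ge n}$. This is a $\ZZ/n$-graded module generated by $v$, with $A_k=N_k$ for $0\le k<n$. So it is a point of $H_n$. Its ideal $J$ is generated in degrees $[0,n)$, because $J_k=tJ_{k+n}$ for $k<0$. These generators map to zero in $N$. We get a surjection $B(A)_{\ge0}\to N$, which is bijective by Theorem \ref{thm:pers}. The two constructions are inverse to each other.

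Since $n>rab$, multiplication by $f$ is an isomorphism $N_{\ge n}\to N_{\ge n+L}$. So
\[
\Phi_f(N,v,t)=(N,v,t'),\qquad t'=t\circ f^{-1},
\]
is a bijection from triples for $n$ to triples for $n+L$. It is natural in $R$ and does not change $N$, which determines the map to $\PP$. It remains to show that $t$ is cyclic if and only if $t'$ is.

One direction follows from $t^m(sv)=t'^m(f^msv)$. For the other we may take $R=\CC$, by Nakayama's lemma. Suppose that $t'$ is cyclic, so $N=B'_{\ge0}$ with $B'=B(A')$ and $A'\in H_{n+L}$. Let $F^m\subset B'$ be the $S$-submodule generated by $1,t',\dots,t'^m$. Corollary \ref{cor:split} applies to each $F^m/F^{m-1}$, so $\dim F^m_{k+L}\le\dim F^m_k$ for $k>rab$. As $f$ is injective in these degrees, $F^m_{k+L}=fF^m_k$. Hence for $k\ge0$
\[
F^{m+1}_k=F^0_k+t'F^m_{k+n+L}=F^0_k+tF^m_{k+n}.
\]
By induction on $m$, the triple $(N,v,t)$ is cyclic. \qed

\subsection{Proof of Theorem \ref{thm:top}}\label{sec:top}

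Choose finitely many $f_\alpha$ such that the $D_{f_\alpha}$ cover $\PP$.

(1) Stratify $\PP$ by the sets $D_{f_\alpha}\setminus\bigcup_{\beta<\alpha}D_{f_\beta}$. The map $\Phi_{f_\alpha}$ identifies the two preimages of the stratum with index $\alpha$, together with open neighborhoods of them. This gives the equality of classes and the bijection of points.

It also identifies the restrictions of the intersection complexes, as complexes of mixed Hodge modules \cite{Sai}. The weight polynomial of compactly supported cohomology is additive over strata, so $IH^*_c(H_n)$ and $IH_c^*(H_{n+L})$ have the same weight polynomial. It remains to see that $IH^i$, and dually $IH^i_c$, is pure of weight $i$. This is the standard contraction argument. The Hilbert--Chow map to $\Sym^{rn}\Aff^d$ is projective and equivariant for the scalar action, which contracts the target to a point. So $IH^i$, which has weights at least $i$, can be computed on the projective central fiber, where it has weights at most $i$.

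(2) Fix $n>rab$ and put $X_j=H_{n+jL}$ for $j\ge0$. We construct a Mayer--Vietoris complex in which $j$ is replaced by an indeterminate.

For a nonempty set $I$ of indices, let $U_I\subset X_0$ be the preimage of $\bigcap_{\alpha\in I}D_{f_\alpha}$. Let $\Gamma_I$ be the free abelian group of Laurent monomials of total degree $0$ in the symbols $f_\alpha$, $\alpha\in I$. It acts on $U_I$ over $\PP$ by $t\mapsto t\gamma$, with $f_\alpha/f_\beta$ acting as $\Phi_{f_\alpha}^{-1}\Phi_{f_\beta}$. On the fiber over $p$ this automorphism is isotopic to the identity, since $\{f:p(f)\ne0\}$ is connected. So $\Gamma_I$ acts trivially on the sheaves $R^i\pi_{n!}\QQ$. By the Leray spectral sequence it acts unipotently on $H_c^*(U_I,\QQ)$.

Identify $U_I$ with the corresponding open subset of $X_j$ by $t\mapsto tf_{\min I}^{-j}$. For $I\subset I'$, the inclusion of open subsets of $X_j$ then becomes the inclusion $U_{I'}\subset U_I$ preceded by $(f_{\min I}/f_{\min I'})^j$.

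Let $C(U)$ be the dual of the complex of compactly supported sections of the Godement resolution of $\QQ$ on $U$. It is contravariant for open embeddings. The \v Cech complex formed from the $C(U_I)$, with the twisted restriction maps just described, computes the dual of $H_c^*(X_j,\QQ)$.

Let $s$ be an indeterminate, and let $R_I$ be the completion of $\QQ[s][\Gamma_I]$ at the augmentation ideal. It contains $\gamma^s=\sum_k\binom sk(\gamma-1)^k$ for each $\gamma\in\Gamma_I$. Both $R_I$ and $R_I/(s-j)$ are flat over $\QQ[\Gamma_I]$. Put $C_I=R_I\otimes_{\QQ[\Gamma_I]}C(U_I)$. Flatness and unipotence give three facts:
\begin{itemize}
\item the cohomology of $C_I$ is finitely generated over $\QQ[s]$;
\item $s-j$ is injective on $C_I$;
\item $C(U_I)\to C_I/(s-j)$ is a quasi-isomorphism.
\end{itemize}
The restriction maps multiplied by $(f_{\min I}/f_{\min I'})^s$ are compatible with composition. So they make the $C_I$ into a \v Cech complex $\mathcal C$. Its cohomology is finitely generated over $\QQ[s]$, and $\mathcal C/(s-j)$ computes the dual of $H^*_c(X_j,\QQ)$. For all but finitely many $j$ the cohomology of $\mathcal C$ has no $(s-j)$-torsion. For these $j$, the number $b_i(X_j)$ is the rank of $H^{-i}(\mathcal C)$, which does not depend on $j$. Apply this to each residue class of $n$ modulo $L$. \qed

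\subsection{Proof of Main Theorem B}

Now weights of both signs occur, and $a=\max|a_i|$. Put $w=3\sigma$. The \emph{window at $k$} is the interval $[k,k+w)$.

We argue with closed points. All sets and maps below are defined by first order conditions on finitely many matrices, so they are constructible by Chevalley's theorem. Over $\CC$ a bijection with constructible graph is a piecewise isomorphism, and so preserves classes in $K_0(\mathcal V_\CC)$.

\begin{lemma}\label{lem:few}
Let $N$ be a graded $S$-module with $\dim N_k\le r$ for all $k$, and with $N_k=\sum_{a_i>0}x_iN_{k-a_i}$ for $k>0$. For all but at most $raw$ integers $k\ge ra^2$, the restriction of $N$ to the window at $k$ is that of a positive $S$-module.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:window}(3) we may work over $S^+$. Write $N_{>-a}=F/U$, with $F$ free on generators of degree at most $0$. Then $F/\ini(U)$ is a direct sum of shifted modules $\CC[M]$ with $M$ thin. By Corollary \ref{cor:split}, its monomials of degree at least $ra^2$ fall into strands. There are at most $ra$ strands, as each starts in one of $a$ degrees. Each breaks in at most $w$ windows.

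Suppose that none breaks in the window at $k$. Lemma \ref{lem:prolong} gives a monomial submodule $\widehat U$, equal to $\ini(U)$ below degree $k+w$, such that $F/\widehat U$ agrees with a positive module in degrees at least $k$. By the Koszul complex, $\widehat U$ has its generators and syzygies in degrees less than $k+3a\le k+w$.

Lift these generators to homogeneous elements of $U$. By Buchberger's criterion \cite[Chapter 15]{Eis} they are a Gr\"obner basis of a submodule $U'$, which equals $U$ below degree $k+w$. Rescaling the variables and basis vectors degenerates $F/U'$ flatly to $F/\widehat U$. So a very general $f\in V$ is bijective on $F/U'$ from every degree at least $k$. The required module is $(F/U')[f^{-1}]$.
\end{proof}

\emph{Step 1: reduction to the nilpotent case.} We decompose by support, as in \cite{GLM}. Let $\mathfrak m$ be generated by the variables of nonzero weight. Every $A\in H_n$ is uniquely a product of graded quotients $A^\circ\times\prod_{a_i\ne0}A^{(i)}$ of the following kind. On $A^\circ$ the ideal $\mathfrak m$ is nilpotent. On $A^{(i)}$ the variable $x_i$ is invertible, and the earlier variables of nonzero weight are nilpotent.

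The possible $\widetilde A^{(i)}$ are graded quotients of $S[x_i^{-1},t^{\pm1}]$. The substitution $t=t'x_i^{L/a_i}$ matches those for $n$ with those for $n+L$ and preserves Hilbert functions. These functions have period $|a_i|$ and values in $[0,r]$, so only finitely many occur.

It therefore suffices to treat the set $H_n^\circ$ of quotients on which $\mathfrak m$ is nilpotent and whose unrolled Hilbert function is a fixed $h\le r$. Here $h$ is a sum of functions with periods $|a_i|$.

\emph{Step 2: regular positions.} For $A\in H_n^\circ$, let $A^+\subset\widetilde A$ be the $S$-submodule generated by the degrees at most $0$, and $A^-$ the one generated by the degrees at least $n$. Then $\widetilde A=A^++A^-$, and
\begin{equation}\label{eq:rec}
A^+_k=\sum_{a_i>0}x_iA^+_{k-a_i}\quad(k>0),\qquad A^-_k=\sum_{a_i<0}x_iA^-_{k-a_i}\quad(k<n).
\end{equation}
Call $k\in[0,n)$ \emph{regular} if its window lies in $[1,n)$, and $A^+$ and $A^-$ agree there with a positive module $E^+$ and a negative module $E^-$ respectively. By Lemma \ref{lem:few} and its mirror image, the number of irregular positions is at most
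\begin{equation}\label{eq:irr}
2ra^2+(w-2)+2raw\le9ra\sigma .
\end{equation}
The inequality holds because $3\sigma(ra-1)\ge3a(ra-1)\ge2ra^2-2$.

In a regular window $A^+\cap A^-=0$. Indeed, a nonzero homogeneous element of the intersection has a nonzero multiple by some variable within the window. We use a positive variable if it lies in the lower half, and a negative one otherwise. This could be repeated forever, which contradicts the nilpotence of $\mathfrak m$.

A \emph{run} is a maximal interval $[p,q]$ of regular positions. By Lemma \ref{lem:window}(2), the modules $E^\pm$ are the same along a run. So $\widetilde A$ agrees with $E=E^+\oplus E^-$ on $[p,q+w)$. The Hilbert function of $E$ equals $h$ everywhere, since both are killed by the operator $\prod_{a_i\ne0}(1-T^{|a_i|})$ of order $\sigma$.

Fix, once and for all, finite ordered subsets of $V$ and $V^-$ on which no nonzero form of degree at most $rL$ vanishes identically. They contain elements $f$ and $g$ that are bijective on $E^+$ and $E^-$ respectively. Take the first such elements. Then $\tau=f\oplus g^{-1}$ is an automorphism of $E$ of degree $L$.

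\emph{Step 3: changing the length of a run.} Let $j\in\ZZ$ satisfy $q':=q+jL\ge p$, and put $n'=n+jL$. We define a module $\widetilde A'$ window by window. On the windows at $k\in[q-n,p]$, which we call outer, it is $\widetilde A$. On the windows at $k\in[p,q']$, which we call inner, it is $E$. These agree at $p$. The map $\tau^{-j}$ and the periodicity of $\widetilde A$ identify the window at $q'$ with the window at $q-n=q'-n'$. So we can repeat with period $n'$.

Each relation $x_ix_l=x_lx_i$ is checked inside one window. We obtain a $\ZZ/n'$-graded $S$-module $A'$ with Hilbert function $h$ and a marked vector $1\in A'_0$. By \eqref{eq:rec}, in degrees $[0,n']$ the submodules $A'^\pm$ are glued from $A^\pm$ and $E^\pm$ in the same way. So the regular positions of $A'$ are those of $A$, with the length of this run changed by $jL$.

The ideal $\mathfrak m$ is nilpotent on $A'$. Suppose instead that, say, a positive variable $x_i$ is not nilpotent. For large $e$, the module $D=x_i^e\widetilde A'$ is then a nonzero submodule of $A'^+$ on which $x_i$ is bijective. Its inclusion on the inner windows extends to a map $D\to E^+$, by Lemma \ref{lem:window}. On the image $D_1$, the variable $x_i$ is surjective and $f$ is injective. Comparing dimensions, both are bijective. So $D_1$ is stable under $\tau^{\pm1}$, and it glues with the outer part of $D$ to a nonzero submodule of $\widetilde A$ on which $x_i$ is bijective. This is impossible.

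Each graded piece of $A'/\mathfrak mA'$ is computed inside one window. It is zero for an inner window, and it is the corresponding piece of $A/\mathfrak mA$ for an outer one. So $1$ generates $A'/\mathfrak mA'$, and hence $A'$. Thus $A'\in H^\circ_{n'}$. The modules $E^\pm$ have not changed, so the same construction with $-j$ recovers $A$.

\emph{Step 4: counting.} Stratify $H_n^\circ$ by the word of length $n$ that records which positions are regular. By Step 3, the class of a stratum does not change when the length of a run changes by a multiple of $L$ and stays positive. Call a word \emph{reduced} if all its runs have length at most $L$. By \eqref{eq:irr}, only finitely many reduced words have a nonempty stratum.

Take such a word, of length $n_0$ and with $s$ runs. The number of words of length $n=n_0+mL$ that reduce to it is the coefficient of $z^m$ in $(1-z)^{-s}$. For all integers $m>-s$ this equals the polynomial $\binom{m+s-1}{s-1}$, read as $0$ if $s=0$. By \eqref{eq:irr} we have $n_0-sL\le9ra\sigma$. So $[H_n]$ is quasipolynomial for $n>9ra\sigma$, of degree at most the largest value of $s-1$.

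\emph{Step 5: the degree.} Consider two runs of one $A$, starting at $p_1<p_2$, with modules $E_1^\pm,E_2^\pm$ and Hilbert functions $h_1^\pm,h_2^\pm$. By Lemma \ref{lem:window} and \eqref{eq:rec}, there is an $S^+$-linear surjection $(E_1^+)_{\ge p_1}\to A^+_{\ge p_1}$. It induces a map $E_1^+\to E_2^+$. The cokernel is positive and vanishes on a window, so it is zero. Hence
\[
\delta=h_1^+-h_2^+=h_2^--h_1^-
\]
is nonnegative. It has periods $L_+$ and $L_-$, and so it has period $\gcd(L_+,L_-)$.

Suppose $\delta=0$. Then the surjection is injective on the window at $p_2$. It is injective in all lower degrees too, because no nonzero element of $E_1^+$ is killed by all positive variables. The mirror statement holds for $A^-$. So all positions between the two runs are regular, which is false. Thus the mean of $\delta$ is at least $1/\gcd(L_+,L_-)$. The mean of each $h^+$ lies between $0$ and $r$, so $s-1\le r\gcd(L_+,L_-)$.

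Finally let $\gcd(L_+,L_-)=1$. Choose variables $x,y$ of weights $p>0$ and $-q<0$; then $p$ and $q$ are coprime. For $\alpha\ge q$ and $\beta\ge p$ consider the hook
\[
Y(\alpha,\beta)=\{x^iy^j:i<\alpha,\ j<p\}\cup\{x^iy^j:i<q,\ j<\beta\}.
\]
Summing geometric series gives
\[
\sum_{m\in Y(\alpha,\beta)}z^{\deg m}=\frac{z^{pq-q\beta}-z^{p\alpha}}{1-z}\cdot\frac{(1-z)(1-z^{-pq})}{(1-z^p)(1-z^{-q})}.
\]
The last factor is a Laurent polynomial with value $1$ at $z=1$.

The equation $p\alpha+q\beta-pq=n$ has $n/pq+O(1)$ solutions in this range. Choose $r$ of them, and sort the $\alpha$'s and the $\beta$'s separately in decreasing order. Consecutive $\alpha$'s differ by at least $q$, and consecutive $\beta$'s by at least $p$. So $\bigcup_{j=0}^{r-1}(x^qy^p)^jY(\alpha_j,\beta_j)$ is a staircase, and it determines the chosen solutions. It has $rn$ elements, and its generating function is divisible by $(1-z^n)/(1-z)$, so it is balanced. Hence $\chi_c(H_n)$ is at least a positive multiple of $n^r$ for large $n$, and the degree is exactly $r$. \qed

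\appendix
\section{Further bounds}\label{app}

We prove the second half of Proposition \ref{prop:bounds}, and then show that the bound of Main Theorem A does not carry over to weights of both signs.

\begin{proof}[Proof of Proposition \ref{prop:bounds}(2)]
Let $k_0$ be the least multiple of $L$ greater than $(r-1)\ell$, and put $c_0=k_0+dL$. We claim that every thin staircase $M$ splits at $c_0$.

Let $K$ be a component of $M_{\ge c_0}$. Let $Y$ be the set of monomials in the $u_i$, of degree $k_0$, that divide an element of $K$. Every element of $K$ has such a divisor. Join $y$ and $yu_i/u_j$ in $Y$ when $yu_i\in M$. The elements of $Y$ that divide a fixed element of $K$ are connected in this way, and adjacent elements of $K$ have one in common. So $Y$ is connected.

Put $\ell_{ij}=\lcm(a_i,a_j)$. The segment between the exponent vectors of $y$ and $yu_i/u_j$ has $L/\ell_{ij}-1$ interior lattice points. They give divisors of $yu_i$ of degree $k_0$, and each of them determines the edge. If a spanning tree of $Y$ has $e$ edges, it follows that $r\ge1+eL/\ell$. So the greatest common divisor of $Y$ has degree at least $k_0-eL>0$. Any variable dividing it is an axis of $K$. This proves the claim.

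Let $\beta=r\ell+(2d+3)L$ and $n>\beta$. The interval $W=[c_0,n)$ has more than $(d+2)L$ elements. So Lemma \ref{lem:FW} applies with any choice of axes, and Step 3 of Proposition \ref{prop:mono} produces $B=P/J$ with $f_0$ bijective from degree $c_0$ on. By the Koszul complex, $J$ has its generators and syzygies in degrees less than $c_0+3L\le n$. The claim also gives the inequality of Corollary \ref{cor:split} for $k>\beta$. Sections \ref{sec:pers}--\ref{sec:top} now apply with $\beta$ in place of $rab$, and the complete intersection case is not needed.
\end{proof}

\begin{prop}
There are weights $\pm1$, with $d\le4$, such that for $r=2$ no polynomial in $n$ equals $\chi_c(H_n)$ for all $n>2$.
\end{prop}

\begin{proof}
Let $x,y$ have weight $1$, and let $x',y'$ have weight $-1$. For $n\ge4$, let $c_n$ count the balanced staircases that contain all four variables. By inclusion and exclusion over subsets of the variables, it suffices to show that $c_n$ is not polynomial on $n\ge4$.

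The four variables use up the degrees $\pm1$ modulo $n$. So such a staircase consists of one of the four mixed quadratic monomials, a staircase in $x,y$, and a staircase in $x',y'$. In the standard grading, the last two have Hilbert functions $(1,2^\alpha,1^\beta)$ and $(1,2^{\alpha'},1^\beta)$. Here exponents denote repetition, $\alpha,\alpha'\ge1$, and $\alpha+\alpha'+\beta=n-1$.

In the three cases $\beta=0$, $\beta=1$ and $\beta\ge2$, the number of plane staircases with Hilbert function $(1,2^\alpha,1^\beta)$ is $1,3,2$ if $\alpha=1$, and $3,6,4$ if $\alpha\ge2$. So $c_n/4$ is the coefficient of $z^{n-1}$ in
\[
\Big(z+\frac{3z^2}{1-z}\Big)^2+\Big(9z+\frac{4z^2}{1-z}\Big)\Big(z+\frac{2z^2}{1-z}\Big)^2 .
\]
This rational function is asymptotic to $5z^3$ at infinity. Hence $c_n$ agrees with a polynomial for $n\ge5$ and differs from it at $n=4$.
\end{proof}

\begin{thebibliography}{GLM}

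\bibitem[Abl]{Abl} P.~Ablett, \emph{Gotzmann's persistence theorem for smooth projective toric varieties}, arXiv:2405.02275; \emph{Gotzmann's persistence theorem for Mori dream spaces}, arXiv:2502.04119.

\bibitem[BG]{BG} S.~J. Bachhuber and A.~Gholampour, \emph{$G$-equivariant Hilbert schemes and quadratic forms}, arXiv:2610.12736.

\bibitem[BZ]{BZ} D.~Bejleri and G.~Zaimi, \emph{The topology of equivariant Hilbert schemes}, Res. Math. Sci. \textbf{10} (2023), Paper No.~28. Numbering follows the December 2015 version, arXiv:1512.05774.

\bibitem[CMT]{CMT} A.~Craw, D.~Maclagan and R.~R. Thomas, \emph{Moduli of McKay quiver representations II: Gr\"obner basis techniques}, J. Algebra \textbf{316} (2007), 514--535.

\bibitem[CR]{CR} D.~Castro and D.~Ross, \emph{Topology of $\ZZ_3$-equivariant Hilbert schemes}, Electron. J. Combin. \textbf{26} (2019), Paper No.~1.46.

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

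\bibitem[FW]{FW} N.~J. Fine and H.~S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem[Gao]{Gao} S.~Gao, \emph{Total cohomology of Hilbert schemes of orbisurfaces I: Reduction to stacky loci}, arXiv:2610.15688.

\bibitem[GLM]{GLM} S.~M. Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez, \emph{On generating series of classes of equivariant Hilbert schemes of fat points}, Mosc. Math. J. \textbf{10} (2010), 593--602.

\bibitem[Got]{Got} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Deformation theory}, Graduate Texts in Mathematics, vol.~257, Springer, 2010.

\bibitem[HS]{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

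\bibitem[Ked]{Ked} O.~Kedzierski, \emph{The $G$-Hilbert scheme for $\frac1r(1,a,r-a)$}, arXiv:1001.2193.

\bibitem[MS]{MS} D.~Maclagan and G.~G. Smith, \emph{Uniform bounds on multigraded regularity}, J. Algebraic Geom. \textbf{14} (2005), 137--164.

\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Tsv]{Tsv} B.~Tsvelikhovskiy, \emph{Notes from a family of smooth $G$-Hilbert schemes}, arXiv:2510.24977.

\end{thebibliography}

\end{document}
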